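\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title[Rationality implies automorphy]{Rationality implies automorphy: \\ a converse theorem with arbitrary poles \\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the automorphic $L$-functions of a global function field are characterized by rationality. An Euler product is, up to finitely many factors, a quotient of products of standard automorphic $L$-functions if and only if its twists by the cuspidal representations of all general linear groups are rational functions, of degree at most linear in the rank and the degree of the conductor. No functional equation is assumed, and the zeros and poles may lie anywhere. For tempered Euler products, the functional equation and the Riemann Hypothesis are therefore consequences of rationality. An explicit example shows that a quadratic bound on the degree is not enough.
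\end{abstract}

\maketitle

\section*{introduction}

Let $X$ be a smooth, projective, geometrically connected curve over $\F_q$, with function field $k$ and ad\`ele ring $\A$. Lomel\'i \cite{lomeli} proves that, in odd characteristic, the $L$-functions $L(s,\tau \times \pi)$ of generic cuspidal representations of split classical groups have three properties: they are rational in $q^{-s}$, they have a functional equation, and they satisfy the Riemann Hypothesis. The third property comes from Lafforgue's theorem \cite{laff}, once $\pi$ has been lifted to a general linear group. The lift comes from a converse theorem, and the Langlands-Shahidi method supplies its hypotheses. In this article we ask which of these analytic properties is responsible for automorphy. We find that the first one suffices.

For a cuspidal automorphic representation $\tau$ of $\GL_m(\A)$, let $a(\tau)$ be the degree of its conductor. For representations of $\GL_n$, Theorem~\ref{main} reads as follows.

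\subsection*{Theorem} \emph{Let $\Pi$ be an irreducible admissible representation of $\GL_n(\A)$ whose Satake parameters $\alpha$ satisfy $q_v^{-c_0} \leq |\alpha| \leq q_v^{c_0}$ for some constant $c_0$. The following are equivalent:}
\begin{itemize}
\item[(A)] (Rationality). \emph{There is a constant $C$ such that, for every $m$ and every cuspidal automorphic representation $\tau$ of $\GL_m(\A)$, the function $L(s,\Pi \times \tau)$ is rational in $q^{-s}$, with at most $C(m + a(\tau))$ zeros and poles in that variable.}
\item[(B)] (Automorphy). \emph{There are cuspidal automorphic representations $\pi_1, \ldots, \pi_r$ of general linear groups and integers $n_1, \ldots, n_r$ such that
\[ L(s,\Pi_v) = \prod_{j=1}^r L(s,\pi_{j,v})^{n_j} \quad \text{for almost all places } v. \]}
\end{itemize}

\medskip

If $\Pi$ is tempered and satisfies (A), it follows that all of its twists satisfy a functional equation and the Riemann Hypothesis, after the Euler factors at a fixed finite set of places have been corrected. If moreover its Hecke eigenvalues have mean square one, then $\Pi$ agrees almost everywhere with a cuspidal automorphic representation. This is Theorem~\ref{consequences}.

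Negative exponents must be allowed in (B). For example, $L(s,\pi,{\rm Ad})/\zeta_k(s)$, with $\pi$ cuspidal on $\GL_2$, is an Euler product of degree two with property (A). A bound on the degree is needed as well. In Theorem~\ref{example} we construct an Euler product with integer coefficients, whose local factors are rational functions of degree at most one, such that every twist is rational of degree $O((m+a(\tau))^2)$, although the product is not a quotient of automorphic $L$-functions. We do not know what happens between linear and quadratic growth, and we prove nothing over number fields.

The converse theorems of Weil \cite{weil} and of Cogdell and Piatetski-Shapiro \cite{cps1,cps2}, see also Appendix~B of \cite{laff}, require the twists to be entire and to satisfy exact functional equations. For $\GL_2$ both hypotheses have been weakened. Following Booker's work on Artin $L$-functions \cite{booker03}, Booker and Krishnamurthy allow poles in the twists by non-trivial characters \cite{bk}. The root numbers may be left unspecified, by work of Booker \cite{booker19} and, over all global fields, of Agarwal and Krishnamurthy \cite{ak}. Quotients of $L$-functions are treated axiomatically, and classified in small degree, in \cite{booker15}. All of these results start from a functional equation. Ours uses neither a functional equation nor holomorphy. In exchange it uses twists of unbounded rank, and it relies on the Riemann Hypothesis for Rankin-Selberg $L$-functions.

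We now describe the proof and the layout of the article. In \S~1 we introduce the group of Euler products with rational local factors, and state the main theorem in that generality.

If a twist is rational of degree $N$, the coefficients of its logarithmic derivative form Hankel matrices of rank at most $N$. On the other hand, these coefficients are sums over primes, and as $\tau$ varies they tend to behave like independent Gaussian variables. The Hankel matrices of such variables have large rank. For an automorphic $L$-function the two descriptions are compatible because Gaussian behavior stops at about the $N$-th coefficient; this is the familiar picture of Montgomery \cite{mont73} and of Katz and Sarnak \cite{ks}. We show that only a correlation with a cusp form can make it stop.

The precise statement is Proposition~\ref{family}, proved in \S~2. We construct a family of automorphic representations of $\GL_m$ with conductors of degree $O(m)$. For every constant $B$ there are finitely many cusp forms, independent of $m$, such that prime sums of degree at most $Bm$ which are orthogonal to these forms, and avoid finitely many places, have exactly Gaussian second and fourth moments. The proof combines the mirabolic Fourier expansion of Piatetski-Shapiro and Shalika, on $\GL_{m+1}$, with Harder's use of unstable bundles to control constant terms.

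In \S~3 we deduce that the fastest growing part of an Euler product with rational twists is a finite combination of cusp forms and local factors. In \S~4 we subtract this part and repeat. Each round accounts for a fixed positive multiple of $m$ zeros and poles, which forces the process to exhaust the Euler product. The consequences and the example are in \S~5.

\section{Euler products with rational twists}

\subsection{Global notation} Let $g_k$ be the genus of $X$, and put $X_D = X(\F_{q^D})$ and $q_v = q^{\deg v}$. A \emph{cuspidal representation} is a cuspidal automorphic representation $\tau$ of some $\GL_m(\A)$, not necessarily unitary. We write $m(\tau) = m$ and $c(\tau) = m(\tau) + a(\tau)$, and extend $m$, $a$ and $c$ additively to isobaric sums.

For $z = q^{-s_0}$, let $\tau^z = \tau \otimes |\det|^{s_0}$; these are the \emph{unramified twists} of $\tau$. Every cuspidal $\tau$ has a unitary unramified twist. The $z$ with $\tau^z \simeq \tau$ form a cyclic group, whose order $d(\tau)$ divides $m(\tau)$.

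An \emph{exponential sum} is a sequence of the form $\sum_\gamma n_\gamma \gamma^D$, $D \geq 1$, where $\gamma$ runs over a finite subset of $\C^\times$ and $n_\gamma \neq 0$. The $\gamma$ are its \emph{roots}, and their number is its \emph{length}. The upper limit of the $D$-th root of its absolute value is $\max |\gamma|$. If this maximum is at most $1$, the mean square of the sequence is $\sum_{|\gamma| = 1} |n_\gamma|^2$. Every Hankel matrix formed from an exponential sum has rank at most the length.

\subsection{Euler data and their $L$-functions} An \emph{Euler datum} $b$ assigns to each place $v$ an element $b_v = \sum_\alpha n_{v,\alpha} [\alpha]$ of the free abelian group on $\C^\times$. We require, for some constant $c_0$, that
\[ \sum_\alpha |n_{v,\alpha}| \leq q_v^{c_0}, \qquad q_v^{-c_0} \leq |\alpha| \leq q_v^{c_0} \ \text{ whenever } n_{v,\alpha} \neq 0. \]
The datum defines functions $b_D$ on the sets $X_D$: if $x$ lies over $v$, then
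\[ b_D(x) = \sum_\alpha n_{v,\alpha}\, \alpha^{D/\deg v}. \]
We \emph{rescale} $b$ by $z \in \C^\times$ by replacing each $\alpha$ with $\alpha z^{\deg v}$. This multiplies $b_D$ by $z^D$.

An isobaric representation $\tau$ defines a datum $[\tau]$, in which $[\tau]_v = \sum [\beta]$ if $L(s,\tau_v) = \prod (1-\beta q_v^{-s})^{-1}$. With $\beta$ running over the same numbers, we put
\begin{equation} \label{Ldef}
L(s,b \times \tau) = \prod_v \prod_{\alpha,\beta} (1-\alpha\beta q_v^{-s})^{-n_{v,\alpha}} = \exp \sum_{D \geq 1} \Psi_D(b,\tau) \frac{q^{-Ds}}{D},
\end{equation}
where
\[ \Psi_D(b,\tau) = \sum_{x \in X_D} b_D(x) [\tau]_D(x). \]

A representation $\Pi$ as in the introduction defines a datum $[\Pi]$ in the same way. The functions $L(s,\Pi \times \tau)$ and $L(s,[\Pi] \times \tau)$ differ only at the places where $\Pi$ is ramified, by a rational function of degree $O(m(\tau))$. Similarly, an admissible representation of a classical group, or of any reductive group, defines a datum through each representation of the $L$-group, as long as its Satake parameters obey bounds of the above form.

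\subsection{Rankin-Selberg $L$-functions} We recall what is known for unitary cuspidal $\pi$ and $\tau$, from \cite{js} and from Th\'eor\`emes~VI.9, VI.10 and Corollaire~VII.5 of \cite{laff}. They correspond to irreducible $l$-adic representations of the Weil group, compatibly with the local correspondence at every place. Their local components are tempered. With $u = q^{-s}$, the complete $L$-function is
\[ L(s,\tilde{\pi} \times \tau) = \frac{\prod_i (1-q^{1/2}\omega_i u)}{\prod_{z \,:\, \tau \simeq \pi^z} (1-zu)(1-qzu)}, \qquad |\omega_i| = 1. \]
The number of $\omega_i$ is $O_\pi(c(\tau))$, by the Grothendieck-Ogg-Shafarevich formula. At each place $v$, both the Rankin-Selberg factor and the factor of $L(s,[\tilde{\pi}] \times \tau)$ are products of at most $m(\pi)m(\tau)\deg v$ terms $(1-\eta u)^{-1}$ with $|\eta| \leq 1$. The two agree if $\pi_v$ is unramified.

Now let $\tau$ be an isobaric sum of unitary cuspidal representations, and let $S$ be a finite set of places. We write $x \notin S$ if $x$ does not lie over a place in $S$. Then
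\begin{equation} \label{RS}
\sum_{x \in X_D,\ x \notin S} \overline{[\pi]_D(x)}\, [\tau]_D(x) = q^D \sum_i z_i^D - q^{D/2} \sum_i \omega_i^D + \sum_i \pm \eta_i^D.
\end{equation}
Here $|z_i| = |\omega_i| = 1$ and $|\eta_i| \leq 1$, and there are $O_{\pi,S}(c(\tau))$ terms in all. The $z_i$ list, for each summand $\tau'$ of $\tau$, the numbers $z$ with $\tau' \simeq \pi^z$. There are at most $m(\tau)$ of them.

\subsection{Axioms} Let $\cR(k)$ be the set of Euler data $b$ with the following two properties.
\begin{itemize}
\item[(i)] (Rationality). \emph{For every cuspidal $\tau$, the function $L(s,b \times \tau)$ is rational in $q^{-s}$.}
\item[(ii)] (Degree). \emph{There is a constant $C$ such that, for every cuspidal $\tau$, this rational function has at most $C \cdot c(\tau)$ distinct zeros and poles in $\C^\times$.}
\end{itemize}
Equivalently, $\Psi_D(b,\tau)$ is an exponential sum with integer coefficients and length at most $C \cdot c(\tau)$. This then holds for isobaric $\tau$ too. The set $\cR(k)$ is a group, and it is stable under rescaling.

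Let $\cA(k)$ be the group generated by the data $[\pi]$, for $\pi$ cuspidal, and the data supported at a single place.

\subsection{Theorem} \label{main} \emph{For every global function field $k$, we have $\cR(k) = \cA(k)$.}

\medskip

The inclusion $\cA(k) \subset \cR(k)$ follows from \eqref{Ldef} and \eqref{RS}. The next three sections prove the other inclusion. \emph{Until \S~\ref{genuszero} we assume that $g_k \geq 1$.} We fix a place $v_0$ and put $U = X - \{v_0\}$ and $U_D = U(\F_{q^D})$.

\section{A family of large rank}

\subsection{Hecke polynomials} Let $\mathcal{H}$ be the polynomial ring over $\C$ in variables $p_{v,j}$, for $v \neq v_0$ and $j \geq 1$, where $p_{v,j}$ has degree $j \deg v$. For $F \in \mathcal{H}$ and $\tau$ isobaric, define $F(\tau)$ by substituting $\sum \beta^j$ for $p_{v,j}$, where $[\tau]_v = \sum [\beta]$.

Let $V_D$ be the space of Frobenius-invariant functions on $U_D$, with the inner product
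\[ (\varphi,\varphi') = D \sum_{x \in U_D} \varphi(x) \overline{\varphi'(x)}. \]
Spaces with different $D$ are declared orthogonal. To $\varphi \in V_D$ we attach the linear form
\[ \ell_\varphi = \sum_{\deg v \mid D} \deg v \cdot \varphi(v)\, p_{v,D/\deg v} \in \mathcal{H}, \qquad \ell_\varphi(\tau) = \sum_{x \in U_D} \varphi(x) [\tau]_D(x). \]

Let $\langle F,F' \rangle_m$ be the expectation of $F \overline{F'}$ when $p_{v,j}$ is replaced by ${\rm tr}\, A_v^j$, where the $A_v$ are independent Haar distributed elements of ${\rm U}(m)$. We have $\langle p_{v,j},p_{v,j} \rangle_m = \min(j,m)$. Define the weight at $v$ of a monomial to be the sum of the indices $j$ of its factors $p_{v,j}$. By \cite{ds}, on monomials of weight at most $m$ at every place, $\langle \,,\, \rangle_m$ is computed by treating the $p_{v,j}$ as independent complex Gaussian variables of variance $j$. For such Gaussian variables the linear forms $\ell_i = \ell_{\varphi_i}$ satisfy
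\begin{equation} \label{wick}
\begin{split}
\E[\ell_1 \overline{\ell_2}] &= (\varphi_1,\varphi_2), \\
\E[\ell_1 \ell_2 \overline{\ell_3 \ell_4}] &= (\varphi_1,\varphi_3)(\varphi_2,\varphi_4) + (\varphi_1,\varphi_4)(\varphi_2,\varphi_3).
\end{split}
\end{equation}

Given an integer $B \geq 1$, let $\fn_B$ be the least common multiple of the effective divisors of degree at most $2B + 2g_k$. Let $S_B$ consist of $v_0$ and the places dividing $\fn_B$. Consider the cuspidal representations of rank at most $B$ having a non-zero vector fixed by the principal congruence subgroup of level $\fn_B$. Up to unramified twist they are finite in number \cite{harder}. Let $\cT_B$ be a set of unitary representatives.

We call $\varphi \in V_D$ \emph{$B$-primitive} if it vanishes at the points over $S_B$ and if $\ell_\varphi(\pi) = 0$ for all $\pi \in \cT_B$.

\subsection{Proposition} \label{family} \emph{For every $m \geq 2$ there is a probability measure $\PP_m$, with expectation $\E$, on the set of isobaric sums $\tau$ of unitary cuspidal representations such that $m(\tau) = m$, $\tau$ is unramified on $U$, and $a(\tau) \leq 20m + \deg v_0$. It has the following properties.
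\begin{itemize}
\item[(a)] If $\varphi \in V_D$ and $D < 20m$, then $\E |\ell_\varphi|^2 \leq \|\varphi\|^2$.
\item[(b)] The formulas \eqref{wick} hold for all $\varphi_i \in V_{D_i}$ with $D_i \leq m/2$.
\item[(c)] If $m$ is large in terms of $B$, the formulas \eqref{wick} hold for all $B$-primitive $\varphi_i \in V_{D_i}$ with $D_i \leq Bm$.
\end{itemize}}

\medskip

The measure will be the spectral measure of a Poincar\'e series. The proof takes up the rest of this section.

\subsection{Vector bundles and constant terms} Let $G = \GL_m$, $\cO = \prod_v \cO_v$ and $K = G(\cO)$. For an effective divisor $\fa$, let $K(\fa)$ be the principal congruence subgroup. The group $G$ acts on row vectors from the right.

For $g \in G(\A)$, let $L_g$ be the vector bundle with generic fibre $k^m$ whose sections at $v$ are the $\xi$ with $\xi g_v \in \cO_v^m$. Its degree is that of the divisor of $\det g$. We list the Harder-Narasimhan slopes of a bundle $L$, with multiplicity, as $\mu_1(L) \geq \mu_2(L) \geq \cdots$.

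For a subspace $V \subset k^m$, let $N_V$ be the unipotent radical of its stabilizer. Suppose that
\[ \mu_r(L_g) - \mu_{r+1}(L_g) > 2g_k - 2 + \deg \fa. \]
Let $L'$ be the step of rank $r$ in the Harder-Narasimhan filtration, and $V$ its generic fibre. By Serre duality, ${\rm H}^1(X,\mathcal{H}om(L_g/L',L')(-\fa)) = 0$. In adelic terms,
\begin{equation} \label{gap}
N_V(\A) = N_V(k) \big( N_V(\A) \cap gK(\fa)g^{-1} \big).
\end{equation}
Hence a function which is left $N_V(k)$-invariant and right $K(\fa)$-invariant is equal at $g$ to its constant term along $N_V$. This is the argument of \cite{harder}.

\subsection{Whittaker functions and Poincar\'e series} Let $N \subset G$ be the upper triangular unipotent group, and $P$ the stabilizer of $e_m = (0,\ldots,0,1)$. Fix a non-trivial character $\psi$ of $k \backslash \A$, and extend it to $N(\A)$ by $\psi(n) = \psi(\sum n_{i,i+1})$. Let $\delta$ be an id\`ele such that $\delta^{-1}\cO$ is the largest fractional ideal on which $\psi$ is trivial. Its divisor has degree $2g_k - 2$.

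Put $t_0 = {\rm diag}(\delta^{1-m},\ldots,\delta^{-1},1)$. Let $W_1$ be the function supported on $N(\A)t_0K$ with $W_1(nt_0\kappa) = \psi(n)$.

An element $F \in \mathcal{H}$ gives a symmetric polynomial in $m$ variables at each place. Let $h_F$ be the spherical Hecke function with this Satake transform, and put
\[ (T_F \Phi)(g) = \int \Phi(gy^{-1}) h_F(y)\, dy, \qquad W_F = T_F W_1. \]
The integral is taken over the product of the groups $G(k_v)$ for the places $v$ involved in $F$. The operator $T_F$ acts on spherical vectors of $\tau$ by $F(\tilde{\tau})$. If $F$ is homogeneous of degree $D$, then $h_F$ is supported on integral matrices, and $L_{gy^{-1}}$ is a subsheaf of $L_g$ of colength $D$.

Let $\lambda = (\lambda_v)$ be a family of partitions with at most $m$ parts, and let $F$ give the product of the corresponding Schur polynomials. By Shintani's formula \cite{shintani}, see also \cite{fgkv}, the function $W_F$ is supported on $N(\A) t_0 \varpi^\lambda K$ and has the same norm as $W_1$ in $L^2(N(\A) \backslash G(\A),\psi)$. Since Schur polynomials are orthonormal on ${\rm U}(m)$, we have for all $F$ and $F'$
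\begin{equation} \label{isometry}
\langle W_F,W_{F'} \rangle = \|W_1\|^2 \langle F,F' \rangle_m.
\end{equation}

We use two standard properties of the map
\[ W \longmapsto \sum_{\gamma \in N(k) \backslash P(k)} W(\gamma\, \cdot\,), \]
for smooth Whittaker functions $W$ on $G(\A)$, or on $P(\A)$, of compact support modulo $N(\A)$. It is an isometry for the $L^2$ norms modulo $N(\A)$ and modulo $P(k)$. Its image is cuspidal: the constant term along $N_V$ vanishes for every proper subspace $V$ containing $e_m$. Both follow by Fourier expansion along the successive columns of $N$; see \cite{shalika,fgkv}.

For $\xi \in k^m$, define
\[ f_F(\xi,g) = \sum_{\gamma \in N(k) \backslash G(k),\ e_m\gamma = \xi} W_F(\gamma g). \]
Let $F$ be homogeneous of degree $D$, and suppose that $f_F(\xi,g) \neq 0$. Then $L_g$ has a complete flag whose graded pieces are the line bundles given by the diagonal entries of some $t_0 \varpi^\lambda$. As $g_k \geq 1$, it follows that
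\begin{equation} \label{support}
\xi \in {\rm H}^0(L_g), \qquad \deg L_g = D - (g_k-1)m(m-1), \qquad \mu_1(L_g) \leq D.
\end{equation}

For an effective divisor $\fa$ and $z \in (\cO/\fa)^m$, we form the Poincar\'e series
\[ \Phi_{F,\fa,z}(g) = \sum_{\xi \in {\rm H}^0(L_g),\ \xi g \equiv z \bmod \fa} f_F(\xi,g). \]
It has compact support on $G(k) \backslash G(\A)$, and it is right invariant under the stabilizer of $z$ in $K$. If $F$ involves no place dividing $\fa$, then
\begin{equation} \label{commute}
\Phi_{F,\fa,z} = T_F \Phi_{1,\fa,z}.
\end{equation}

The first lemma says that $f_F$ has a level which does not grow with $m$.

\subsection{Lemma} \label{level} \emph{Let $F$ be homogeneous of degree $D \leq 2Bm$. Then
\[ f_F(\xi + \eta,g) = f_F(\xi,g) \quad \text{for all } \eta \in {\rm H}^0(L_g(-\fn_B)). \]}

\subsection*{Proof} Let $P^+$ be the stabilizer of $e = e_{m+1}$ in $\GL_{m+1}$. For a column vector $x \in \A^m$, put
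\[ p = \begin{pmatrix} \delta^{-1}g & x \\ 0 & 1 \end{pmatrix} \in P^+(\A), \qquad \Theta(p) = \sum_{\xi \in k^m} f_F(\xi,g) \psi(\xi x). \]
Then $\Theta$ is the sum of the $P^+(k)$-translates of the Whittaker function $p \mapsto \psi(e_m x) W_F(g)$. It is therefore left $P^+(k)$-invariant and cuspidal. It is right $P^+(\cO)$-invariant, because $\xi g$ is integral in every non-zero term.

Suppose that $\Theta(p) \neq 0$, and consider the bundle $L_p$ of rank $m+1$. By \eqref{support},
\[ \deg L_p = D - (g_k-1)m(m+1). \]
Let $r_0$ be the rank of the first Harder-Narasimhan step of $L_p$ whose generic fibre contains $e$, and put $\mu = \mu_{r_0}(L_p)$. If $V$ contains $e$, then $N_V \subset P^+$. So cuspidality and \eqref{gap}, with $\fa = 0$, give
\[ \mu_r(L_p) - \mu_{r+1}(L_p) \leq 2g_k - 2 \quad \text{for } r_0 \leq r \leq m. \]
Thus $\mu_i(L_p) \geq \mu - (i-1)(2g_k-2)$ for every $i$. Summing over $i$, we obtain
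\[ \deg L_p \geq (m+1)\mu - (g_k-1)m(m+1), \]
and so $\mu \leq D/(m+1) < 2B$.

Let $L''$ be the quotient of $L_p$ by the step preceding the one of rank $r_0$. Then $\mu_1(L'') = \mu$, and $e$ has non-zero image in $L''$. Let $M$ be a line bundle of degree $2B + 2g_k$. All slopes of $\mathcal{H}om(L'',M)$ exceed $2g_k$, so this bundle is globally generated. Hence some homomorphism $L_p \to M$ takes $e$ to a non-zero section. The divisor $\fa$ of that section has degree $2B+2g_k$, so it divides $\fn_B$.

We now have a homomorphism $L_p \to \cO_X(\fa)$ taking $e$ to $1$. It is given by a column vector $\binom{w}{1} \in k^{m+1}$ such that $p^{-1}\binom{w}{1} \in \fa^{-1}\cO^{m+1}$. This means that
\[ x \in w + g\, \delta^{-1} \fa^{-1} \cO^m. \]
Since $\eta g \in \fa \cO^m$, we conclude that $\psi(\eta x) = 1$.

We have shown that $\Theta(p)\psi(\eta x) = \Theta(p)$ for all $x$. The lemma follows on comparing Fourier coefficients. \qed

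\medskip

The second lemma says that a primitive Hecke operator cannot raise the top slope by much.

\subsection{Lemma} \label{slope} \emph{Let $m > B$, and put $\theta_B = 2g_k - 2 + \deg \fn_B$. Let $\Phi$ be a function on $G(k) \backslash G(\A)/K(\fn_B)$ supported where $\mu_1(L_g) \leq \nu$. If $\varphi \in V_D$ is $B$-primitive and $\ell = \ell_\varphi$, then $T_\ell \Phi$ is supported where
\[ \mu_1(L_g) \leq \nu + D/B + B\theta_B. \]}

\subsection*{Proof} We first claim that, for $r \leq B$, the operator $T_\ell$ for $\GL_r$ annihilates every function on $\GL_r(k) \backslash \GL_r(\A)$ of level $\fn_B$. By the spectral decomposition \cite{mwbook}, the points of its spectrum on square integrable functions have the form $\sum_i \ell(\tilde{\sigma}_i)$, where the $\sigma_i$ are cuspidal of rank at most $r$ and level $\fn_B$. Each $\tilde{\sigma}_i$ is $\pi^z$ for some $\pi \in \cT_B$, and $\ell(\pi^z) = z^D \ell(\pi) = 0$. So $T_\ell$ annihilates the functions of compact support. Each value of $T_\ell$ applied to a function depends on finitely many values of that function, and the claim follows.

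Suppose now that $(T_\ell \Phi)(g) \neq 0$, and write $\mu_i = \mu_i(L_g)$. The bundle $L_g$ has a subsheaf of colength $D$ with top slope at most $\nu$. Intersecting it with the Harder-Narasimhan steps gives
\[ \mu_1 + \cdots + \mu_r \leq r\nu + D \]
when $r$ is the rank of a step, and then for all $r$ by linear interpolation. If $\mu_r - \mu_{r+1} \leq \theta_B$ for all $r < B$, we obtain $B(\mu_1 - B\theta_B) \leq B\nu + D$, which is the assertion.

Otherwise $\mu_r - \mu_{r+1} > \theta_B$ for some $r < B$. Let $L'$ be the step of rank $r$. After translating $g$ by $G(k)$, we may assume that its generic fibre $V$ is spanned by the last $r$ basis vectors. Write $g = n\, {\rm diag}(g'',g')\kappa$, with $n \in N_V(\A)$, $g' \in \GL_r(\A)$ and $\kappa \in K$. Then $L' \simeq L_{g'}$. By \eqref{gap}, the constant term of $T_\ell \Phi$ along $N_V$ does not vanish at $g$.

Let $\Phi_V(y'',y')$ be the normalized constant term of $\Phi$ at ${\rm diag}(y'',y')\kappa$. It is a function of level $\fn_B$ on the adelic quotient of $\GL_{m-r} \times \GL_r$. Power sums are additive in the variables. So, by transitivity of the Satake transform, the corresponding constant term of $T_\ell \Phi$ is $(T_\ell \otimes 1 + 1 \otimes T_\ell)\Phi_V$. The second summand is zero by the claim. Hence $\Phi_V(y'',g') \neq 0$ for some $y''$. It follows that some bundle in the support of $\Phi$ contains $L_{g'}$. Therefore $\mu_1 = \mu_1(L') \leq \nu$. \qed

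\subsection{Proof of Proposition~\ref{family}} Let $\fc$ be the smallest multiple of $v_0$ of degree at least $20m$, and put $\Phi_F = \Phi_{F,\fc,e_m}$. By \eqref{commute}, $\Phi_F = T_F \Phi_1$ for all $F \in \mathcal{H}$.

Call $F$ \emph{short} if $f_F(\xi,g) \neq 0$ implies $\mu_1(L_g) < 20m$. For such $g$ we have ${\rm H}^0(L_g(-\fc)) = 0$, so the sum defining $\Phi_F(g)$ has at most one term. Let $\chi$ be the characteristic function of the set of $g$ with $e_m g_{v_0} \equiv e_m \bmod \fc$. It is left $P(\A)$-invariant. If $F$ and $F'$ are short, unfolding gives
\[ \langle \Phi_F,\Phi_{F'} \rangle = \int_{P(k) \backslash G(\A)} f_F(e_m,g) \overline{f_{F'}(e_m,g)} \chi(g)\, dg = \int_{N(\A) \backslash G(\A)} W_F \overline{W_{F'}} \chi\, dg. \]
The function $\chi$ affects only the local integral at $v_0$, which is positive and independent of $F$ and $F'$. So $\Phi_1 \neq 0$, and \eqref{isometry} gives
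\begin{equation} \label{short}
\langle T_F \Phi_1, T_{F'} \Phi_1 \rangle = \|\Phi_1\|^2 \langle F,F' \rangle_m \quad \text{for short } F, F'.
\end{equation}

The space $L^2(G(k) \backslash G(\A))$ is a direct integral of representations unitarily induced from the discrete spectra of Levi subgroups \cite{mwbook}. The inner product of $\Phi_1$ with an automorphic form unfolds to an integral of the Whittaker coefficient of that form. So only generic representations contribute to $\Phi_1$. Residual representations are not generic \cite{mwres}, and hence the inducing data are cuspidal. The representations which contribute are unramified on $U$. They have a vector fixed by the stabilizer of $e_m$ modulo $\fc$, so their conductor divides $\fc$ by \cite{jpss}.

Let $\PP_m$ be the image of the spectral measure of $\Phi_1/\|\Phi_1\|$ under $\tau \mapsto \tilde{\tau}$. Then \eqref{short} says that $\E[F\overline{F'}] = \langle F,F' \rangle_m$ for short $F$ and $F'$.

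By \eqref{support}, polynomials of degree less than $20m$ are short. This proves (a). It also proves (b), since the products $\ell_1\ell_2$ and $\ell_3\ell_4$ then have weight at most $m$ at every place.

For (c), let $F$ be one of the $\ell_i$, or a product of two of them. The functions $\Phi_{1,\fn_B,z}$ are supported where $\mu_1 \leq 0$. By \eqref{commute} and Lemma~\ref{slope}, the functions $\Phi_{F,\fn_B,z}$ are supported where $\mu_1 \leq 2m + 2B\theta_B$. By Lemma~\ref{level}, if $\xi \in {\rm H}^0(L_g)$ and $\xi g \equiv z \bmod \fn_B$, then
\[ \Phi_{F,\fn_B,z}(g) = \#{\rm H}^0(L_g(-\fn_B)) \cdot f_F(\xi,g). \]
Thus $F$ is short once $m$ is large. Finally, $F$ has degree at most $2Bm$ and involves only places of degree greater than $2B$. Its weight at every place is therefore at most $m$, and (c) follows. \qed

\section{Leading terms}

In this section and the next we consider data with $b_{v_0} = 0$. We regard $b_D$ as an element of $V_D$, so that $\Psi_D(b,\tau) = \ell_{b_D}(\tau)$. For $b \in \cR(k)$ there is a constant $C_1 = C_1(b)$ such that
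\begin{equation} \label{length}
\Psi_D(b,\tau) \text{ has length at most } C_1 m
\end{equation}
for all $\tau$ in the family of Proposition~\ref{family}.

For random variables $Z_m$, we write $Z_m = O_\PP(A_m)$ if, for every $\epsilon > 0$, there is a constant $R$ with $\PP_m(|Z_m| > RA_m) < \epsilon$ for all large $m$. Implied constants may depend on $b$, on $B$ and on any fixed cuspidal representations and places, but not on $m$ or $D$.

\subsection{The radius of a datum} Put
\[ \rho(b) = \limsup_{D \to \infty} \|b_D\|^{1/D}. \]
This is finite, and rescaling by $z$ multiplies it by $|z|$. Every $\alpha$ occurring in $b_v$ satisfies
\begin{equation} \label{localradius}
|\alpha| \leq \rho(b)^{\deg v}.
\end{equation}

Suppose that $b \in \cR(k)$ and $\rho(b) \leq 1$. For $\pi$ unitary cuspidal, the Cauchy-Schwarz inequality shows that the roots $\gamma$ of $\Psi_D(b,\pi)$ satisfy $|\gamma| \leq q^{1/2}$. A \emph{leading term} of $b$ is one of the following:
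\begin{itemize}
\item a pair $(v,\alpha)$ such that $\alpha$ occurs in $b_v$ and $|\alpha| = 1$;
\item a pair $(\pi,\gamma)$ such that $\gamma$ is a root of $\Psi_D(b,\pi)$ and $|\gamma| = q^{1/2}$.
\end{itemize}
Here $\pi$ runs over unitary representatives of the cuspidal representations modulo unramified twist. Note that $[\pi]_D = 0$ unless $d(\pi)$ divides $D$. So the roots of $\Psi_D(b,\pi)$, with their coefficients, are invariant under multiplication by the $d(\pi)$-th roots of unity.

\subsection{Proposition} \label{leading} \emph{If $b \in \cR(k)$ and $\rho(b) = 1$, then the set of leading terms of $b$ is finite and non-empty.}

\medskip

We need three lemmas. For $\pi$ unitary cuspidal and $S$ a finite set of places containing $v_0$, let $\pi_D^S \in V_D$ be the function equal to $\overline{[\pi]_D}$ outside $S$ and to zero over $S$. By \eqref{RS},
\begin{equation} \label{gram}
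\|\pi_D^S\|^2 = Dq^D(d(\pi) + o(1)) \ \text{ if } d(\pi) \mid D, \qquad (\pi_D^S,\sigma_D^S) = o(Dq^D),
\end{equation}
where $\sigma$ is unitary cuspidal and is not an unramified twist of $\pi$. We say that $\tau$ \emph{avoids} $\pi$ if no summand of $\tau$ is an unramified twist of $\pi$.

\subsection{Lemma} \label{avoid} \emph{Fix $\pi$, $S$, $B$ and a place $v \neq v_0$. The probability that $\tau$ avoids $\pi$ tends to $1$ as $m \to \infty$. Moreover,
\[ \sum_{D \leq Bm} q^{-D} |\ell_{\pi_D^S}(\tau)|^2 = O_\PP(m^2), \qquad \sum_{j \leq Bm} |p_{v,j}(\tau)|^2 = O_\PP(m^2). \]}

\subsection*{Proof} Put $Y_D = q^{-D/2} \ell_{\pi_D^S}(\tau)$. By Proposition~\ref{family}(a) and \eqref{RS},
\begin{equation} \label{Y}
\E \sum_{D \leq 16m} |Y_D|^2 = O(m^2), \qquad Y_D = q^{D/2} \sum_i z_i^D - \sum_i \omega_i^D + O(mq^{-D/2}).
\end{equation}

Tur\'an's first main theorem, see Chapter~5 of \cite{montbook}, states that for $|z_1| = \cdots = |z_m| = 1$, arbitrary $c_i \in \C$ and $M \geq 0$,
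\[ \max_{M < D \leq M+m} \Big| \sum_i c_i z_i^D \Big| \geq \Big( \frac{m}{2e(M+m)} \Big)^m \Big| \sum_i c_i \Big|. \]
If $\tau$ does not avoid $\pi$, the number of $z_i$ in \eqref{Y} lies between $1$ and $m$. Take $c_i \in \{0,1\}$ and $M = 15m$. For some $D \leq 16m$ we obtain
\[ |Y_D| \geq 2^{15m/2}(32e)^{-m} - O(m) \geq 2^m - O(m). \]
By \eqref{Y}, the probability of this tends to zero.

Next, let $y_D$ be the sum of the $D$-th powers of finitely many numbers of absolute value one. Positivity of the Fej\'er kernel gives Wiener's majorant inequality: for all integers $D_0$ and $M \geq 1$,
\[ \sum_{|D| < M} \Big( 1 - \frac{|D|}{M} \Big) |y_{D_0+D}|^2 \leq \sum_{|D| < M} \Big( 1 - \frac{|D|}{M} \Big) |y_D|^2. \]
So, if $M$ is comparable to $m$, then $\sum_{D \leq Bm} |y_D|^2 = O(\sum_{0 \leq D < M} |y_D|^2)$.

Apply this to $y_D = \sum \omega_i^D$ with $M = m$. Here $y_0 = O(m)$, and $y_D = -Y_D + O(mq^{-D/2})$ when $\tau$ avoids $\pi$. The first bound now follows from \eqref{Y}. For the second, apply the inequality to the Satake parameters of $\tau_v$ with $M = \lfloor m/\deg v \rfloor$. By Proposition~\ref{family}(a), $\E|p_{v,j}|^2 \leq j$ for $1 \leq j < M$. \qed

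\subsection{Lemma} \label{project} \emph{Let $b \in \cR(k)$ with $\rho(b) \leq 1$, and fix $B$. Write $b_D = \varphi_D + \varphi_D'$, where $\varphi_D$ is the orthogonal projection of $b_D$ onto the $B$-primitive functions. There is a $\theta \in (0,1]$ such that
\[ \|\varphi_D'\|^2 = O(D\theta^{2D}), \qquad \sum_{D \leq Bm} \theta^{-2D} |\ell_{\varphi_D'}(\tau)|^2 = O_\PP(m^2). \]
If $b$ has no leading term, we may take $\theta < 1$.}

\subsection*{Proof} Write $S = S_B$. Choose $\theta \in (0,1]$ such that $|\alpha| \leq \theta^{\deg v}$ for all $\alpha$ occurring at places $v \in S$, and $|\gamma| \leq \theta q^{1/2}$ for all roots $\gamma$ of $\Psi_D(b,\pi)$ with $\pi \in \cT_B$. These are finitely many conditions. They allow $\theta < 1$ if there is no leading term.

The orthogonal complement of the primitive functions is spanned by the functions supported over $S$ and the $\pi_D^S$ with $\pi \in \cT_B$. Hence
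\[ \varphi_D' = b_D 1_S + \sum_{\pi \in \cT_B} c_D(\pi)\, \pi_D^S, \]
where we take $c_D(\pi) = 0$ unless $d(\pi) \mid D$. The values of $b_D 1_S$ are $O(\theta^D)$, and
\[ (b_D,\pi_D^S) = D\big( \Psi_D(b,\pi) + O(\theta^D) \big) = O(D\theta^D q^{D/2}). \]
By \eqref{gram}, $c_D(\pi) = O(\theta^D q^{-D/2})$. This gives the first bound, and Lemma~\ref{avoid} gives the second. \qed

\medskip

For a matrix $H$, let $\|H\|$ be the Hilbert-Schmidt norm.

\subsection{Lemma} \label{hankel} \emph{Let $\varphi_D \in V_D$, for $D_0 + 2 \leq D \leq D_0 + 2n$, be functions for which \eqref{wick} holds under $\PP_m$. Let $x_i$ and $y_j$ be positive numbers. For $1 \leq i,j \leq n$ and $D = D_0 + i + j$, put
\[ H'_{ij} = \sqrt{x_i y_j}\, \ell_{\varphi_D}(\tau), \qquad Q_{ij} = x_i y_j \|\varphi_D\|^2. \]
Suppose that $\Sigma = \sum Q_{ij}$ is positive, and that all row and column sums of $Q$ are at most $\Lambda$. Then, with probability at least $3/32$, every matrix $H$ with $\|H - H'\|^2 \leq \Sigma/4$ has rank at least $2^{-10}\Sigma/\Lambda$.}

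\subsection*{Proof} By \eqref{wick}, $\E\|H'\|^2 = \Sigma$ and $\E\|H'\|^4 \leq 2\Sigma^2$. The Paley-Zygmund inequality shows that $\|H'\|^2 \geq \Sigma/2$ with probability at least $1/8$.

Distinct entries in one row, or in one column, have distinct degrees $D$. So \eqref{wick} also gives
\begin{align*}
\E\|H'H'^*\|^2 &= \sum_{i,i',j,j'} \E\big[ H'_{ij} H'_{i'j'} \overline{H'_{i'j} H'_{ij'}} \big] \\
&= \sum_i \Big( \sum_j Q_{ij} \Big)^2 + \sum_j \Big( \sum_i Q_{ij} \Big)^2 \leq 2\Lambda\Sigma.
\end{align*}
Thus $\|H'H'^*\|^2 \leq 64\Lambda\Sigma$ outside an event of probability at most $1/32$.

Suppose that both inequalities hold. Let $H$ have rank $r$, and let $J$ be the orthogonal projection onto its column space. Then
\[ \frac{\Sigma}{2} \leq {\rm tr}(JH'H'^*) + \|(1-J)(H'-H)\|^2 \leq \sqrt{64 r \Lambda \Sigma} + \frac{\Sigma}{4}. \]
The bound on $r$ follows. \qed

\medskip

We now prove Proposition~\ref{leading}. Fix an integer $B > 10^5 C_1$. Let $\varphi_D$, $\varphi_D'$ and $\theta$ be as in Lemma~\ref{project}, and put $\sigma_D = \|\varphi_D\|^2$. Then
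\begin{equation} \label{sigma}
\sigma_D = \|b_D\|^2 - O(D\theta^{2D}), \qquad \sigma_D \leq e^{o(D)}.
\end{equation}
By Proposition~\ref{family}(c), Lemma~\ref{hankel} applies to the $\varphi_D$ with $D \leq Bm$. We compare $H'$ with the matrix
\[ H_{ij} = \sqrt{x_i y_j}\, \Psi_{D_0+i+j}(b,\tau), \]
which has rank at most $C_1 m$ by \eqref{length}. The variances $\sigma_D$ may be very irregular, and the weights $x_i$ and $y_j$ are chosen to compensate.

\subsection{Existence of a leading term} Suppose that there is none, so that $\theta < 1$. Let $D_1$ tend to infinity along a sequence with $\log \|b_{D_1}\| = o(D_1)$. Put
\[ n = \lfloor D_1/2 \rfloor, \qquad D_0 = D_1 - n - 1, \qquad m = \lceil 3n/B \rceil. \]
The degrees $D = D_0 + i + j$ lie between $n$ and $3n$. Put $w_{ij} = \sigma_D + \theta^n$. By \eqref{sigma}, $\log w_{ij} \leq o(n)$ uniformly. On the antidiagonal $i + j = n+1$ we have $D = D_1$, and there $\log w_{ij} = o(n)$.

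The matrix $w$ has positive entries. By Sinkhorn's theorem \cite{sinkhorn}, there are positive $x_i$ and $y_j$ such that $R_{ij} = x_i y_j w_{ij}$ is doubly stochastic. Since $Q_{ij} \leq R_{ij}$, we may take $\Lambda = 1$.

To bound $\Sigma$ from below, use $R_{ij} \leq 1$ on the antidiagonal:
\[ \sum_{i,j} R_{ij} \log(x_i y_j) = \sum_i \log (x_i y_{n+1-i}) \leq o(n^2). \]
Also $\sum R_{ij} \log R_{ij} \geq -n \log n$. Subtracting, we obtain
\[ \sum_{i,j} R_{ij} \log w_{ij} \geq -o(n^2). \]
On the entries with $\sigma_D < \theta^n$ we have $\log w_{ij} \leq n \log \theta + \log 2$. So the sum of $R_{ij}$ over these entries is $o(n)$. On the other entries, $Q_{ij} \geq R_{ij}/2$. Hence $\Sigma \geq n/3$ for large $n$.

Finally, $x_i y_j \leq \theta^{-n}$, and so
\[ \|H - H'\|^2 \leq n\theta^{-n} \sum_{n \leq D \leq 3n} |\ell_{\varphi_D'}(\tau)|^2 = O_\PP(n^3\theta^n). \]
This tends to zero in probability. By Lemma~\ref{hankel}, for some $\tau$ the rank of $H$ is at least
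\[ n/3072 \geq B(m-1)/9216. \]
For large $m$ this exceeds $C_1 m$, a contradiction.

\subsection{Finiteness} Suppose that there are infinitely many leading terms. We first show that
\begin{equation} \label{divergence}
Y^{-2} \sum_{D \leq Y} \|b_D\|^2 \longrightarrow \infty \quad \text{as } Y \to \infty.
\end{equation}
The leading terms involve either infinitely many places or infinitely many representations. If $v$ carries a leading term, the contribution of the points over $v$ to the left hand side tends to $\frac{1}{2} \sum_{|\alpha|=1} n_{v,\alpha}^2 \geq \frac{1}{2}$. This settles the first case. In the second case, for any finite set of the representations $\pi$, we obtain from \eqref{gram} that
\[ \|b_D\|^2 \geq (1 - o(1))\, D \sum_\pi \frac{|\Psi_D(b,\pi)|^2}{d(\pi) q^D}. \]
If $\pi$ carries a leading term, then $\Psi_D(b,\pi)$ has at least $d(\pi)$ roots of absolute value $q^{1/2}$, and its coefficients are integers. So the term indexed by $\pi$ has mean value at least $1$. This proves \eqref{divergence}. By \eqref{sigma}, the same holds with $\sigma_D$ in place of $\|b_D\|^2$.

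For $0 < t < 1$, put $W(Y) = \sum_{D \leq Y} \sigma_D t^D$. This is bounded in $Y$. Let $n$ be a positive integer maximizing $W(n)/n^2$. As $t \to 1$, the maximum tends to infinity, and hence so does $n$. By maximality,
\[ W(n/2) \leq W(n)/4, \qquad W(2n) \leq 4W(n). \]
Take $D_0 = -1$, $x_i = t^i$, $y_j = t^{j-1}$ and $m = \lceil 2n/B \rceil$. Then we may take $\Lambda = 4W(n)$, while
\[ \Sigma \geq \sum_{n/2 < D \leq n} D\sigma_D t^D \geq \frac{3}{8} n W(n). \]
In particular $\Sigma/n^3 \to \infty$. On the other hand,
\[ \|H - H'\|^2 \leq n \sum_{D \leq 2n} |\ell_{\varphi_D'}(\tau)|^2 = O_\PP(n^3). \]
By Lemma~\ref{hankel}, for some $\tau$ the rank of $H$ is at least
\[ 3n/2^{15} \geq 3B(m-1)/2^{16}. \]
For large $m$ this again exceeds $C_1 m$. Proposition~\ref{leading} is proved. \qed

\section{Automorphy}

\subsection{Removing the leading terms} Let $[\pi]_U$ be the datum $[\pi]$ with its component at $v_0$ replaced by zero. Call a datum \emph{pure of radius $\rho$} if it is an integer combination of
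\begin{itemize}
\item data $[\alpha]$ supported at one place $v \neq v_0$, with $|\alpha| = \rho^{\deg v}$;
\item data $[\tilde{\pi}^z]_U$, with $\pi$ unitary cuspidal and $|z| = \rho q^{-1/2}$.
\end{itemize}
Such a datum lies in $\cA(k)$, and its radius is at most $\rho$.

Let $b \in \cR(k)$ with $\rho(b) = 1$. Using Proposition~\ref{leading}, we form a pure datum $E$ of radius $1$ as follows. For each leading term $(v,\alpha)$ we take $n_{v,\alpha}[\alpha]$ at $v$. For each leading term $(\pi,\gamma)$, with $\gamma$ counted modulo $d(\pi)$-th roots of unity, we take $n_\gamma [\tilde{\pi}^{\gamma/q}]_U$, where $n_\gamma$ is the coefficient of $\gamma^D$ in $\Psi_D(b,\pi)$. By \eqref{RS},
\[ \Psi_D([\tilde{\pi}^{\gamma/q}]_U,\pi) = \sum_{\zeta^{d(\pi)} = 1} (\zeta\gamma)^D + O(1), \]
and the corresponding sum for any other representative is $O(1)$. The local parameters of $[\tilde{\pi}^{\gamma/q}]_U$ have absolute value less than $1$. The terms $[\alpha]$ contribute $O(1)$ to every $\Psi_D(\,\cdot\,,\pi)$.

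It follows that $b - E$ has radius at most $1$ and no leading term. By Proposition~\ref{leading}, $\rho(b - E) < 1$. Consequently $\rho(E) = 1$.

Now start from any $b = b^{(0)} \in \cR(k)$ with $b_{v_0} = 0$. As long as $\rho_j = \rho(b^{(j-1)})$ is positive, we may rescale, apply this construction and scale back. We obtain data
\[ b^{(j)} = b - E_1 - \cdots - E_j \in \cR(k), \qquad \rho_1 > \rho_2 > \cdots, \]
where $E_j$ is pure of radius $\rho_j$ and $\rho(E_j) = \rho_j$.

To control the radii, we show that a remainder cannot cancel the roots contributed by the earlier $E_j$. The next lemma adapts the standard proof that Pad\'e approximants converge in capacity \cite{pommerenke}.

\subsection{Lemma} \label{pade} \emph{Let $1 < r < r'$. There is a constant $\kappa \geq 1$ with the following property. Let $\sum n_\gamma \gamma^D$ be an exponential sum of length $N \leq T$, of absolute value at most $M$ for $1 \leq D \leq T$. Then there is a $t \in [r,r']$ such that
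\[ \Big| \sum_{|\gamma| > t} n_\gamma \gamma^D \Big| \leq M \kappa^N r^{-T/2} \quad \text{for } 1 \leq D \leq T/2. \]}

\subsection*{Proof} Put
\[ R(u) = \sum_\gamma \frac{n_\gamma \gamma u}{1 - \gamma u}, \qquad Q(u) = \prod_\gamma \frac{1 - \gamma u}{\max(1,|\gamma|)}, \]
and let $R_T$ be the Taylor polynomial of $R$ of degree $T$. The absolute values of the coefficients of $Q$ have sum at most $2^N$, and $QR$ is a polynomial of degree at most $N$. The polynomial $Q(R - R_T)$ involves only the degrees $T+1, \ldots, T+N$, in which it agrees with $-QR_T$. Hence, for $t \geq 1$,
\[ |Q(u)(R(u) - R_T(u))| \leq N 2^N M t^{-T} \quad \text{on } |u| = 1/t. \]

The average over $t \in [r,r']$ of $\log \big( |1 - a/t|/\max(1,a) \big)$ is bounded below uniformly in $a \geq 0$. So there are a constant $\kappa_1 \geq 1$, depending only on $r$ and $r'$, and a $t \in [r,r']$ such that $|Q| \geq \kappa_1^{-N}$ on $|u| = 1/t$. For $1 \leq D \leq T$, the residue theorem gives
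\[ \sum_{|\gamma| > t} n_\gamma \gamma^D = -\frac{1}{2\pi i} \oint_{|u| = 1/t} (R(u) - R_T(u))\, u^{-D-1}\, du. \]
The right hand side is at most $M (4\kappa_1)^N t^{D-T}$ in absolute value. \qed

\subsection{Proposition} \label{radii} \emph{Either $\rho_j = 0$ for some $j$, or $\rho_j \to 0$.}

\subsection*{Proof} Suppose that $\rho_j$ decreases to $\rho_\infty > 0$. Replacing $b$ by some $b^{(j)}$, we may assume that $\rho_1 q^{-1/2} < \rho_\infty$. Let $C_1 = C_1(b)$ be as in \eqref{length}, and fix an integer $J > 16 \cdot 10^5 C_1$. Rescale so that $\rho_{J+1} < 1 < \rho_J$. Choose compact intervals $I_0, \ldots, I_J$ of positive length, placed so that
\[ I_0 > \rho_1 > I_1 > \rho_2 > \cdots > \rho_J > I_J > 1. \]

We first deal with the remainder $b^{(J)}$, which has radius less than $1$. For any fixed $B$, Lemma~\ref{project} and Proposition~\ref{family}(c) show that
\[ |\Psi_D(b^{(J)},\tau)| \leq m^2 \quad \text{for all } D \leq Bm, \]
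with probability tending to $1$. This exponential sum has length at most $C_1(b^{(J)})\, m$, a bound independent of $B$. We take $B$ large and apply Lemma~\ref{pade}, with $T = Bm$, to each interval. For large $m$ we obtain numbers $t_j \in I_j$, depending on $\tau$, such that the roots with $|\gamma| > t_j$ contribute at most $2^{-m}$ to $\Psi_D(b^{(J)},\tau)$ for $D \leq m$.

Next we consider the $E_j$. By Lemma~\ref{avoid}, with probability tending to $1$, the representation $\tau$ avoids every $\pi$ used in $E_1, \ldots, E_J$. In that case \eqref{RS} shows that all roots of $\Psi_D(E_j,\tau)$ have absolute value $\rho_j$, apart from $O(m)$ roots, counted with multiplicity, of absolute value at most $\rho_j q^{-1/2} < 1$.

Call $\tau$ \emph{good} if both of these events occur. For good $\tau$, let $\Psi_D^{(j)}$ be the part of $\Psi_D(b,\tau)$ formed by the roots with $t_j < |\gamma| \leq t_{j-1}$, and let $N_j$ be its length. Then
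\begin{equation} \label{total}
N_1 + \cdots + N_J \leq C_1 m,
\end{equation}
and for $D \leq m$,
\begin{equation} \label{layer}
\rho_j^{-D} \Psi_D^{(j)} = \rho_j^{-D} \Psi_D(E_j,\tau) + O(mq^{-D/2} + 2^{-m}).
\end{equation}

Fix $j \leq J$ and put $\varphi_D = \rho_j^{-D} (E_j)_D$. By \eqref{RS}, the sequence $\|\varphi_D\|^2/D$ is an exponential sum. Its largest roots have absolute value $1$, because $\rho(E_j) = \rho_j$. So it is bounded and has positive mean square. Being non-negative, it has a positive mean value $A$. Its sum over any $n$ consecutive values of $D$ is $An + O(1)$.

Apply Lemma~\ref{hankel} with $D_0 = n = \lfloor m/6 \rfloor$ and all weights equal to $1$. The degrees lie between $n$ and $3n \leq m/2$, so \eqref{wick} holds by Proposition~\ref{family}(b). Every row or column sum of $Q$ lies between $(A - o(1))n^2$ and $(3A + o(1))n^2$. So for large $m$ we have $\Sigma/\Lambda \geq n/4$.

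By \eqref{layer}, for good $\tau$ the Hankel matrix of $\rho_j^{-D}\Psi_D^{(j)}$ is within $o(1)$ of $H'$. Thus there is an event $\mathscr{E}_j$, of probability at least $3/32$, such that
\[ N_j \geq 2^{-12} n \geq 10^{-5} m \]
for every good $\tau$ in $\mathscr{E}_j$. For large $m$, some good $\tau$ lies in at least $J/16$ of the events $\mathscr{E}_j$. This contradicts \eqref{total} and the choice of $J$. \qed

\subsection{The case of positive genus} Let $b \in \cR(k)$. Subtracting an element of $\cA(k)$, we may assume that $b_{v_0} = 0$. All parameters of $b_v$ have absolute value at least $q_v^{-c_0}$. By Proposition~\ref{radii}, there is a $J \geq 0$ with $\rho(b^{(J)}) < q^{-c_0}$. By \eqref{localradius}, all parameters of $b_v^{(J)}$ have absolute value less than $q_v^{-c_0}$.

For $v$ outside a finite set and $j \leq J$, all parameters of $E_{j,v}$ have absolute value $(\rho_j q^{-1/2})^{\deg v}$. In the identity
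\[ b_v = E_{1,v} + \cdots + E_{J,v} + b_v^{(J)}, \]
keep only the parameters of absolute value at least $q_v^{-c_0}$. We find that $b$ agrees, at almost all places, with the sum of the $E_j$ for which $j \leq J$ and $\rho_j q^{-1/2} \geq q^{-c_0}$. Hence $b \in \cA(k)$.

\subsection{The rational function field} \label{genuszero} It remains to treat $k = \F_q(t)$. Let $k'/k$ be a finite separable extension with the same constant field, and let $f \colon X' \to X$ be the corresponding cover. Euler data can be pulled back and pushed forward, by
\[ (f^*b)_D(x') = b_D(f(x')), \qquad (f_*b')_D(x) = \sum_{x' \in X'_D,\ f(x') = x} b'_D(x'). \]
By the Langlands correspondence, a cuspidal representation $\tau'$ over $k'$ has an automorphic induction $\tau$. It is isobaric, and it satisfies $[\tau] = f_*[\tau']$ and $c(\tau) = O(c(\tau'))$. Moreover $\Psi_D(f^*b,\tau') = \Psi_D(b,\tau)$. Therefore
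\[ f^*\cR(k) \subset \cR(k'), \qquad f_*\cA(k') \subset \cA(k). \]

Choose a biquadratic cover $f_0$ whose three intermediate double covers $f_1$, $f_2$, $f_3$ have positive genus. For odd $q$, adjoin the square roots of two distinct monic irreducible cubics. For even $q$, adjoin solutions of $y^2 + y = t^3$ and $y^2 + y = t^5$. At the unramified places,
\[ 2b = f_{1*}f_1^*b + f_{2*}f_2^*b + f_{3*}f_3^*b - f_{0*}f_0^*b. \]
So if $b \in \cR(k)$, the case of positive genus gives $2b \in \cA(k)$.

After subtracting an element of $\cA(k)$ from $b$, we may assume that $b$ vanishes on a finite set $S$ and that $2b = [\pi_1] + \cdots + [\pi_r]$ outside $S$, with distinct cuspidal $\pi_j$. Suppose that $r \geq 1$. Rescale and reorder so that $\pi_1$ is unitary and every $\pi_j$ has the form $\sigma^z$ with $\sigma$ unitary and $|z| \leq 1$. By \eqref{RS}, the coefficient of $q^D$ in the exponential sum $2\Psi_D(b,\tilde{\pi}_1)$ is $1$. This is impossible, because $\Psi_D(b,\tilde{\pi}_1)$ has integer coefficients. Hence $r = 0$ and $b \in \cA(k)$. The proof of Theorem~\ref{main} is complete. \qed

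\section{The Riemann Hypothesis and the degree bound}

We return to a representation $\Pi$ of $\GL_n(\A)$ as in the introduction, over an arbitrary global function field.

\subsection{Theorem} \label{consequences} \emph{Suppose that $\Pi$ has property {\rm (A)}.}
\begin{itemize}
\item[(i)] (Purity). \emph{There are real numbers $w_1, \ldots, w_n$ such that, for almost all $v$, the Satake parameters of $\Pi_v$ have absolute values $q_v^{w_1}, \ldots, q_v^{w_n}$.}
\end{itemize}
\emph{Suppose in addition that $\Pi_v$ is tempered for infinitely many $v$. Then the $\pi_j$ in {\rm (B)} may be taken unitary and distinct. For unitary cuspidal $\tau$, put
\[ \Lambda(s,\Pi \times \tau) = \prod_j L(s,\pi_j \times \tau)^{n_j}. \]
This has the same Euler factors as $L(s,\Pi \times \tau)$ outside a finite set of places independent of $\tau$, and the following hold.}
\begin{itemize}
\item[(ii)] (Functional equation). \emph{We have $\Lambda(s,\Pi \times \tau) = \varepsilon(s) \Lambda(1-s,\tilde{\Pi} \times \tilde{\tau})$, where $\varepsilon(s)$ is a monomial in $q^{-s}$.}
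\item[(iii)] (Riemann Hypothesis). \emph{The zeros and poles of $\Lambda(s,\Pi \times \tau)$ lie on $\Re(s) = 1/2$, except for those on $\Re(s) = 0$ and $\Re(s) = 1$ which occur when $\tau$ is an unramified twist of some $\tilde{\pi}_j$.}
\item[(iv)] (Cuspidality). \emph{Let $\lambda_v$ be the sum of the Satake parameters of $\Pi_v$. The limit
\[ \lim_{s \to 1^+} \frac{\sum_v |\lambda_v|^2 q_v^{-s}}{-\log(s-1)} \]
exists and is a positive integer. It equals $1$ if and only if $\Pi$ agrees at almost all places with a cuspidal automorphic representation.}
\end{itemize}

\subsection*{Proof} By Theorem~\ref{main}, $[\Pi]_v = \sum n_j [\pi_j]_v$ for almost all $v$, with distinct $\pi_j$ and non-zero $n_j$. At almost all places, the parameters of $\pi_j$ have absolute value $q_v^{w(\pi_j)}$, for a real number $w(\pi_j)$ independent of $v$. This gives (i).

Under the additional hypothesis, all $w_i$ are zero. The terms with $w(\pi_j) \neq 0$ then cancel at almost all places and may be dropped. The Euler factors of $\Lambda$ and $L$ agree wherever the above identity holds and $\Pi$ and the $\pi_j$ are unramified. Parts (ii) and (iii) now follow from the same properties of the functions $L(s,\pi_j \times \tau)$.

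By \eqref{RS}, the limit in (iv) is $\sum n_j^2$. Since $\sum n_j m(\pi_j) = n$, it is positive, and it equals $1$ only if there is a single $\pi_j$, with $n_j = 1$. Conversely, the limit is $1$ for a unitary cuspidal representation. \qed

\medskip

We end with the example. Let $q$ be odd and $k = \F_q(t)$. Let $\chi_d$ be the quadratic character of $\F_{q^d}$, extended by zero. For a finite place $v$ of even degree $2d$, let $x_v \in \F_{q^{2d}}$ be the residue of $t$, and put
\[ \epsilon_v = \chi_d(x_v + x_v^{q^d}). \]
Put $\epsilon_v = 0$ at the other places. Let $b$ be the datum whose Euler product is
\[ \prod_v \frac{1 + \epsilon_v q_v^{-s}}{1 - \epsilon_v q_v^{-s}}. \]

\subsection{Theorem} \label{example} \emph{For every cuspidal $\tau$, the function $L(s,b \times \tau)$ is rational in $q^{-s}$ of degree $O(c(\tau)^2)$. However, $b \notin \cA(k)$.}

\subsection*{Proof} We have $b_D = 0$ for odd $D$. Let $x \in \F_{q^{2n}}$. Then $x \notin \F_{q^n}$ if and only if $x$ lies over a place $v$ of degree $2d$ with $n/d$ odd. In that case $x^{q^n} = x^{q^d}$, and $\chi_n$ restricts to $\chi_d$. Hence
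\[ b_{2n}(x) = \begin{cases} 2\chi_n(x + x^{q^n}) & \text{if } x \notin \F_{q^n}, \\ 0 & \text{if } x \in \F_{q^n}. \end{cases} \]

After an unramified twist, we may assume that the central character of $\tau$ has finite order. Let $\mathcal{G}$ be the middle extension sheaf on the affine line which corresponds to $\tau$. Its trace functions are the $[\tau]_D$, and it is mixed of weight at most $0$.

Let $Y$ be the open set $x \neq \pm y$ in the affine plane. Let $Z$ be its quotient by the free involution exchanging $x$ and $y$, and let $\eta$ be the quadratic rank one sheaf of this double cover. With $\mathcal{L}_\chi$ the quadratic Kummer sheaf, the sheaf
\[ \mathcal{F} = \mathcal{L}_\chi(x+y) \otimes (\mathcal{G} \boxtimes \mathcal{G}) \]
on $Y$ descends naturally to a sheaf $\mathcal{F}_0$ on $Z$. The points of $Z(\F_{q^n})$ at which $\eta$ has trace $-1$ are the pairs $\{x,x^{q^n}\}$ with $x \notin \F_{q^n}$ and $x + x^{q^n} \neq 0$. The trace of $\mathcal{F}_0$ at such a point is $\chi_n(x + x^{q^n}) [\tau]_{2n}(x)$. Therefore
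\[ \frac{1}{2} \Psi_{2n}(b,\tau) = \sum_{z \in Z(\F_{q^n})} \big( {\rm tr}\, \mathcal{F}_0(z) - {\rm tr}\, (\mathcal{F}_0 \otimes \eta)(z) \big), \]
that is,
\[ L(s,b \times \tau) = \frac{L(Z,\mathcal{F}_0,q^{-2s})}{L(Z,\mathcal{F}_0 \otimes \eta,q^{-2s})}. \]

By Grothendieck's trace formula this is rational, of degree at most twice the sum of the compactly supported Betti numbers of $\mathcal{F}$. That sum is bounded by the complexity, in the sense of \cite{sawin}, of the extension by zero of $\mathcal{F}$ to the plane. By Theorem~1.1 of \cite{sawin}, complexity is bounded linearly under pullback and bilinearly under tensor product. The complexity of $\mathcal{G}$ is $O(c(\tau))$, by the Grothendieck-Ogg-Shafarevich formula. This proves the first assertion.

The inertia group at the generic point of the line $x + y = 0$ acts on $\mathcal{F}$ by a non-trivial scalar character. So the fourth compactly supported cohomology group of $\mathcal{F}$ vanishes. Deligne's theorem \cite{deligne} then gives
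\[ \Psi_D(b,\tau) = O_\tau(q^{3D/4}) \]
for every unitary cuspidal $\tau$.

Suppose that $b \in \cA(k)$. As in the proof of Theorem~\ref{consequences}, we may write $b = \sum n_j [\pi_j]$ at almost all places, with distinct unitary $\pi_j$ and non-zero $n_j$. The sum is not empty, since $\epsilon_v \neq 0$ for infinitely many $v$. By \eqref{RS}, the number $q$ is a root of $\Psi_D(b,\tilde{\pi}_1)$, with coefficient $n_1$. This contradicts the last bound. \qed

\end{document}
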